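\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}[lemma]{Problem}

\begin{document}

\title[Operators connected to the compact ones]
{Which composition operators are connected to the compact ones?}
\author{Claude}
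\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B33. Secondary 30H10, 47B38.}
\keywords{composition operator, connected component, isolated point,
Aleksandrov--Clark measures}

\begin{abstract}
Let $\varphi$ be an analytic self-map of the unit disc that is not an
extreme point of the unit ball of $\cH^\infty$. We prove that
$C_\varphi$ lies in the component of the compact composition operators
on $\cH^2$ if and only if $\varphi$ has no finite angular derivative.
On $L^1$ and on the space of measures we treat all symbols: the
component is arcwise connected, and it consists exactly of the
non-isolated operators whose symbols have no finite angular derivative.
We also extend the isolation theorems of Berkson and of Shapiro and
Sundberg on $\cH^2$, and show by an example that the resulting
criterion has no converse.
\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the open unit disc, $\T$ for its boundary, $m$ for
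normalized arc length, and $\cS$ for the set of analytic maps
$\varphi\colon\D\to\D$. Functions in the Hardy spaces $\cH^p$ will be
identified with their boundary values. Each $\varphi\in\cS$ induces a
bounded operator $C_\varphi f=f\circ\varphi$ on $\cH^p$. By composing
Poisson integrals with $\varphi$, Sarason \cite{Sar} extended this
operator to $L^p=L^p(\T,m)$ and to the space $\cM$ of complex Borel
measures on $\T$. For any of these spaces $X$, let $\Comp(X)$ be the
set of composition operators with the operator norm topology, and let
$\Comp_K(X)$ be the component of the rank one operator $C_0$. This
component contains every compact composition operator.

The study of $\Comp(\cH^2)$ began with Berkson's theorem \cite{Be} that
$C_\varphi$ is isolated if $\abs\varphi=1$ on a set of positive
measure. Shapiro and Sundberg \cite{ShSu} found that isolation is
possible only when $\varphi$ is an extreme point of the unit ball of
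$\cH^\infty$. By a theorem of de Leeuw and Rudin, $\varphi$ is
\emph{non-extreme} precisely when
\begin{equation}\label{eq:nonext}
  \int_\T\log(1-\abs\varphi)\,dm>-\infty .
\end{equation}
MacCluer \cite{Mc} proved that finite angular derivatives are constant
on components. In particular:
\begin{itemize}
\item[(A)] \emph{If $C_\varphi\in\Comp_K(\cH^2)$, then $\varphi$ has no
finite angular derivative.}
\end{itemize}

Shapiro and Sundberg conjectured that two operators share a component
exactly when their difference is compact. Bourdon \cite{Bo} and
Moorhouse and Toews \cite{MoTo} disproved this. Then
Gallardo-Guti\'errez, Gonz\'alez, Nieminen and Saksman \cite{GGNS}
showed that even $\Comp_K(\cH^2)$ has non-compact members. They joined
$C_0$ to a non-compact operator by a path that is continuous on $\cM$,
$L^p$ and $\cH^p$ for all $1\le p<\infty$. Its endpoint is a special
non-extreme symbol, which maps into a horodisc and has a singular
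Aleksandrov--Clark part at just one point. They also showed that the
converse of (A) is false, and posed the following problem:
\begin{itemize}
\item[(B)] \emph{Which non-compact operators belong to $\Comp_K(\cH^2)$?}
\end{itemize}
Compact differences have since been characterized (see
\cite{CCKP,LiShi}), but we know of no later progress on (B).

We solve (B) for all non-extreme symbols. We also characterize, among
all symbols, the possible endpoints of a path as in \cite{GGNS}.

\begin{mainthm}
Let $\varphi\colon\D\to\D$ be analytic.
\begin{enumerate}
\item If $\varphi$ is non-extreme, then $C_\varphi\in\Comp_K(\cH^2)$ if
and only if $\varphi$ has no finite angular derivative. In that case
{\rm(a)} below holds.
\item For arbitrary $\varphi$ the following are equivalent.
\begin{enumerate}
\item There are $\varphi_t\in\cS$, $0\le t\le1$, with $\varphi_0=0$ and
$\varphi_1=\varphi$, such that $t\mapsto C_{\varphi_t}$ is norm
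continuous on $\cM$, $L^p$ and $\cH^p$ for all $1\le p<\infty$.
\item $C_\varphi\in\Comp_K(\cM)$.
\item $\varphi$ has no finite angular derivative and $C_\varphi$ is not
isolated in $\Comp(\cM)$.
\item $C_\varphi$ is a limit in $\Comp(\cM)$ of operators whose symbols
are non-extreme and have no finite angular derivative.
\end{enumerate}
\end{enumerate}
\end{mainthm}

The spaces $\Comp(\cM)$ and $\Comp(L^1)$ are isometric. So in both of
them an operator without finite angular derivatives is either isolated
or joined to the compact operators by an arc.

For extreme symbols on $\cH^2$ our answer is not complete. We give an
explicit sufficient condition for membership in $\Comp_K(\cH^2)$
(Theorem~\ref{thm:local}) and an explicit necessary one
(Theorem~\ref{thm:isol}). These settle (B) for symbols with one regular
point of contact (Corollary~\ref{cor:contact}). It is natural to guess
that the necessary condition, together with (A), describes the
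component in general. Example~\ref{ex} shows that it does not.

From \cite{GGNS} we take the use of Aleksandrov--Clark measures and the
idea of altering them on one short arc at a time. There the measures
could be prescribed directly. For a general symbol we must control all
of them at once, and we do so by solving a mixed boundary value
problem. The passage to extreme symbols rests on the convexity of
horodiscs.

Section~\ref{sec:AC} contains the estimates for Aleksandrov--Clark
measures, and Section~\ref{sec:Isol} the isolation theorem. Main
Theorem is proved in Section~\ref{sec:Main}. Section~\ref{sec:Further}
is devoted to extreme symbols and to the question that remains open.

\section{Aleksandrov--Clark measures}\label{sec:AC}

The facts quoted without proof in this section can be found in
\cite{CMR}, \cite{Sar} and \cite[Sec.~2]{GGNS}.

\subsection{Definition}
Let $P(w,\alpha)=(1-\abs w^2)/\abs{\alpha-w}^2$. For $\varphi\in\cS$
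and $\alpha\in\T$, the \emph{Aleksandrov--Clark measure}
$\tau_{\varphi,\alpha}$ is the positive measure on $\T$ whose Poisson
integral is $P(\varphi(z),\alpha)$. It is weak* continuous in $\alpha$,
and
\[
  \norm{\tau_{\varphi,\alpha}}=P(\varphi(0),\alpha)
  \le\frac2{1-\abs{\varphi(0)}} .
\]
Its absolutely continuous part is $P(\varphi,\alpha)\,dm$, and we write
$\tau^s_{\varphi,\alpha}$ for its singular part. The operator
$C_\varphi$ is compact on $\cM$, or equivalently on $\cH^2$, if and only
if all singular parts vanish \cite{Sar,ShSuL1}. If the boundary values
of $\varphi$ stay away from $\alpha$, then $1/(\alpha-\varphi)$ is
bounded by Smirnov's theorem, and so $\tau^s_{\varphi,\alpha}=0$.

\subsection{Angular derivatives}
A symbol $\varphi$ has no finite angular derivative if and only if none
of the measures $\tau_{\varphi,\alpha}$ has an atom. By the
Julia--Carath\'eodory theorem, this is also equivalent to
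\begin{equation}\label{eq:JC}
  \frac{1-\abs z}{1-\abs{\varphi(z)}}\to0\qquad\text{as }\abs z\to1 .
\end{equation}
Let $I\ne\T$ be an arc with midpoint $\zeta$, and put
$z_I=(1-m(I))\zeta$. Then $P(z_I,\cdot)\ge1/(18m(I))$ on $I$, so every
$\theta\in\cS$ satisfies
\begin{equation}\label{eq:arc}
  \tau_{\theta,\alpha}(I)\le\frac{36\,m(I)}{1-\abs{\theta(z_I)}} .
\end{equation}
Combining \eqref{eq:JC} and \eqref{eq:arc} gives our first lemma.

\begin{lemma}\label{le:small}
Suppose that $\varphi$ has no finite angular derivative, and let $c>0$.
Then $\tau_{\theta,\alpha}(I)\to0$ as $m(I)\to0$, uniformly over
$\alpha\in\T$ and over all $\theta\in\cS$ with
$1-\abs\theta\ge c(1-\abs\varphi)$ in $\D$. In particular, no such
$\theta$ has a finite angular derivative.
\end{lemma}

\subsection{The distance between two operators}
Since $C_\varphi\mu=\int\tau_{\varphi,\alpha}\,d\mu(\alpha)$, we have
\[
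  d(\varphi,\psi):=\norm{C_\varphi-C_\psi\colon\cM\to\cM}
  =\sup_\alpha\norm{\tau_{\varphi,\alpha}-\tau_{\psi,\alpha}} .
\]
Testing with Poisson kernels shows that the norm on $L^1$ is the same.
Testing with $f(\zeta)=\zeta$ gives
$\norm{\varphi-\psi}_1\le d(\varphi,\psi)$. As noted in \cite{GGNS},
interpolation with $L^\infty$ yields
\begin{equation}\label{eq:interp}
  \norm{C_\varphi-C_\psi\colon L^p\to L^p}
  \le2\,d(\varphi,\psi)^{1/p},\qquad1\le p<\infty .
\end{equation}
Also $1/(1-\abs{\varphi(0)})\le\sup_\alpha\norm{\tau_{\varphi,\alpha}}
\le1+d(\varphi,0)$, so $\abs{\varphi(0)}$ stays away from $1$ on
$d$-bounded sets.

The metric space $(\cS,d)$ is complete. Indeed, by the last remarks a
Cauchy sequence $(\varphi_n)$ converges in $\cH^1$ to some
$\varphi\in\cS$. Then $\tau_{\varphi_n,\alpha}\to\tau_{\varphi,\alpha}$
weak*, and lower semicontinuity of the norm gives
$d(\varphi_n,\varphi)\to0$.

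The next lemma is a version of \cite[Lemma~4.1]{GGNS}.

\begin{lemma}\label{le:local}
Let $V\subset\T$ be open and $0<\eps\le\frac12$. If $\varphi,\psi\in\cS$
and $\abs{\varphi-\psi}\le\eps(1-\abs\varphi)$ a.e.\ on $V$, then
\[
  \abs{\tau_{\varphi,\alpha}-\tau_{\psi,\alpha}}(V)
  \le4\eps\norm{\tau_{\varphi,\alpha}},\qquad\alpha\in\T .
\]
\end{lemma}

\begin{proof}
For $0<s<1$ we have $\abs{s\varphi-s\psi}\le\eps(1-\abs{s\varphi})$
a.e.\ on $V$. Harnack's inequality gives
$\abs{P(s\varphi,\alpha)-P(s\psi,\alpha)}\le4\eps P(s\varphi,\alpha)$
there, and the integral of the right side over $\T$ is
$4\eps P(s\varphi(0),\alpha)$. As $s\to1$, the measures
$P(s\varphi,\alpha)\,dm$ tend weak* to $\tau_{\varphi,\alpha}$, and
likewise for $\psi$. The claim follows because total variation on an
open set is weak* lower semicontinuous.
\end{proof}

For positive measures we have the identity
\begin{equation}\label{eq:pos}
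  \norm{\mu-\mu'}=2\norm{(\mu-\mu')^+}+\norm{\mu'}-\norm\mu .
\end{equation}
It enables us to show that the segment between two nearby symbols stays
near both.

\begin{lemma}\label{le:convex}
Let $\varphi,\psi\in\cS$ with $\abs{\varphi(0)},\abs{\psi(0)}\le\beta<1$,
and put $c_\beta=2+2(1-\beta)^{-2}$. Then
\[
  d\bigl(\varphi,(1-t)\varphi+t\psi\bigr)\le c_\beta\,d(\varphi,\psi),
  \qquad0\le t\le1 .
\]
\end{lemma}

\begin{proof}
Let $\theta=(1-t)\varphi+t\psi$. The sets
$\{w\in\D:P(w,\alpha)\ge c\}$ are convex, being horodiscs. Hence
\[
  P(\theta(z),\alpha)\ge
  \min\{P(\varphi(z),\alpha),P(\psi(z),\alpha)\},\qquad z\in\D .
\]
The right side dominates the Poisson integral of the lattice minimum
$\tau_{\varphi,\alpha}\wedge\tau_{\psi,\alpha}$. Therefore
$\tau_{\theta,\alpha}\ge\tau_{\varphi,\alpha}\wedge\tau_{\psi,\alpha}$,
and so
$\norm{(\tau_{\varphi,\alpha}-\tau_{\theta,\alpha})^+}\le
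d(\varphi,\psi)$. Since $\abs{\nabla_wP(w,\alpha)}=2/\abs{\alpha-w}^2$
and $\abs{\varphi(0)-\psi(0)}\le d(\varphi,\psi)$, the total masses of
$\tau_{\varphi,\alpha}$ and $\tau_{\theta,\alpha}$ differ by at most
$2(1-\beta)^{-2}d(\varphi,\psi)$. Now apply \eqref{eq:pos}.
\end{proof}

\section{Extension of the isolation theorems}\label{sec:Isol}

Let $k_a(z)=(1-\abs a^2)^{1/2}/(1-\bar az)$ be the normalized
reproducing kernels of $\cH^2$, and let $dA$ be normalized area measure.
Put
\[
  F_\varphi(a)=\norm{C_\varphi k_a}_2^2
  =\int_\T\frac{1-\abs a^2}{\abs{1-\bar a\varphi}^2}\,dm,
  \qquad d\nu(a)=\frac{dA(a)}{1-\abs a^2}.
\]
The function $F_\varphi$ is bounded by $\norm{C_\varphi}^2$. Expansion
in power series gives
\begin{equation}\label{eq:log}
  \int_\D\abs{k_a(w)}^2\,d\nu(a)=\sum_{n\ge0}\frac{\abs w^{2n}}{n+1}
  \asymp\log\frac e{1-\abs w}.
\end{equation}
Thus $\varphi$ is non-extreme if and only if $F_\varphi\in L^1(\nu)$.
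Every non-isolated operator satisfies a weak form of this condition. As
in \cite{Be,ShSu}, the reason is the integrability of
$\log\abs{\varphi-\psi}$. We write $\norm{\ }_e$ for the essential norm
on $\cH^2$.

\begin{theorem}\label{thm:isol}
If $\nu\{F_\varphi>\eps\}=\infty$ for some $\eps>0$, then
\[
  \norm{C_\varphi-C_\psi}_e^2\ge\eps
  \qquad\text{for every }\psi\in\cS\setminus\{\varphi\}.
\]
Consequently, if $C_\varphi\in\Comp_K(\cH^2)$, then
\begin{equation}\label{eq:nec}
  \nu\{F_\varphi>\eps\}<\infty\qquad\text{for every }\eps>0 .
\end{equation}
\end{theorem}

\begin{proof}
Put $Q(a)=\int_\T\abs{k_a(\varphi)}\,\abs{k_a(\psi)}\,dm$. We have
$\abs{1-\bar aw}\ge\abs{a-w}$ for $a,w\in\overline\D$. Fubini's theorem
therefore gives
\[
  \int_\D Q\,d\nu
  \le\int_\T\int_\D\frac{dA(a)}{\abs{a-\varphi}\,\abs{a-\psi}}\,dm
  \le C\int_\T\log\frac4{\abs{\varphi-\psi}}\,dm<\infty .
\]
So for each $n$ the set $\{F_\varphi>\eps,\ Q<1/n\}$ has infinite
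$\nu$-measure. It thus contains a point $a_n$ with $\abs{a_n}>1-1/n$.
Then $k_{a_n}\to0$ weakly, while
\[
  \norm{(C_\varphi-C_\psi)k_{a_n}}_2^2
  \ge F_\varphi(a_n)-2Q(a_n)>\eps-2/n . \qedhere
\]
\end{proof}

The mean of $F_\varphi$ on each circle $\abs a=s$ is at least
$m\{\abs\varphi=1\}$, so the theorem contains Berkson's result. Here is
a more geometric consequence.

\begin{corollary}\label{cor:isol}
Let $c>0$ and $0<h_0\le\frac12$. Let $\kappa$ be measurable, with
$0<\kappa(h)\le h$ and $\int_0^{h_0}\log\kappa(h)\,dh=-\infty$. If
\[
  m\{\abs{1-\varphi}\le h,\ 1-\abs\varphi\le\kappa(h)\}\ge ch,
  \qquad0<h<h_0,
\]
then $C_\varphi$ is isolated in $\Comp(\cH^2)$, even for the essential
norm.
\end{corollary}

\begin{proof}
Let $\kappa(h)\le y\le h<h_0$ and $a=(1-y)e^{is}$. Suppose that
$\abs{1-w}\le h$, $0\le1-\abs w\le y$ and $\abs{s-\arg w}\le y$. Then
$\abs s\le3h$ and $\abs{1-\bar aw}\le3y$, so $\abs{k_a(w)}^2\ge1/(9y)$.
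It follows that
\[
  \int_{-3h}^{3h}F_\varphi((1-y)e^{is})\,ds\ge\tfrac29ch .
\]
Put $\eps=c/54$, and let $\ell(y)$ be the length of
$\{\abs s\le\pi:F_\varphi((1-y)e^{is})>\eps\}$. Since $F_\varphi$ is
bounded, $\ell(y)\ge c'h$ with $c'>0$ independent of $y$ and $h$. Hence
$\ell(y)$ is at least $c'$ times the length of
$\{h<h_0:\kappa(h)\le y\le h\}$, and
\[
  \int_0^{h_0}\ell(y)\,\frac{dy}y
  \ge c'\int_0^{h_0}\log\frac h{\kappa(h)}\,dh=\infty .
\]
This means that $\nu\{F_\varphi>\eps\}=\infty$.
\end{proof}

On a $C^2$ curve harmonic measure is comparable to arc length. So the
corollary covers the conformal maps of \cite[Theorem~4.1]{ShSu}, as
well as their compositions with inner functions in
\cite[Proposition~5.3]{GGNS}.

\section{Proof of Main Theorem}\label{sec:Main}

Let $\cN$ be the set of non-extreme symbols with no finite angular
derivative. Most of the work goes into showing that the closure of
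$\cN$ in $(\cS,d)$ is arcwise connected.

We need functions that move a symbol into the disc on a given arc and
hardly disturb it elsewhere. They come from the simplest case of the
classical mixed problem of Keldysh and Sedov.

\begin{lemma}\label{le:mixed}
Let $E\subset\T$ be a closed arc with distinct endpoints, and let
$w\ge0$ satisfy
$\int_Ew(\zeta)\dist(\zeta,\partial E)^{-1/2}\,dm(\zeta)<\infty$. There
is an analytic function $U$ on $\D$ with $0\le\R U\le\sup w$ and
$\R U=w$ a.e.\ on $E$, which continues analytically across
$\T\setminus E$ and is real there.
\end{lemma}

\begin{proof}
By a M\"obius map we may replace $\D$ by a half-plane bounded by the
real axis, and $E$ by $[0,\infty]$. The hypothesis becomes
$\int_0^\infty w(x)x^{-1/2}(1+x)^{-1}\,dx<\infty$. Define
\begin{equation}\label{eq:U}
  U(z)=\frac1\pi\int_0^\infty\frac{\sqrt{-z}}{x-z}\,
  \frac{w(x)}{\sqrt x}\,dx,\qquad z\in\mathbb C\setminus[0,\infty).
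\end{equation}
This function is analytic, and it is real for $z<0$. With
$\xi=\sqrt{-z}$ and $x=y^2$ we get
\[
  \R U=\frac1\pi\int_{-\infty}^\infty\R\frac1{\xi-iy}\;w(y^2)\,dy,
\]
which is the Poisson integral of $w(y^2)$ in the half-plane $\R\xi>0$.
The remaining assertions follow from this.
\end{proof}

\begin{lemma}\label{le:G}
Let $K\subset V\subset\T$, with $K$ closed and $V$ open. Let
$r\colon\T\to[0,1]$ be such that $\log r$ is locally integrable on
$\T\setminus K$. There are an open set $W$ with $K\subset W\subset V$
and a zero-free $G\in\cH^\infty$ with $\norm G_\infty\le1$, such that
$G$ is continuous and positive on $W$ and $\abs G\le r$ a.e.\ on
$\T\setminus W$.
\end{lemma}

\begin{proof}
Put $w=\log(1/r)$. If $J$ is a closed arc disjoint from $K$, then
$\int_Jw(\zeta)\abs{\zeta-\xi}^{-1/2}\,dm(\zeta)<\infty$ for a.e.\
$\xi$, by Fubini's theorem. So every point of $\T\setminus V$ is
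interior to a closed arc in $\T\setminus K$ to which
Lemma~\ref{le:mixed} applies. Finitely many such arcs $E_j$ cover
$\T\setminus V$. If $U_j$ are the corresponding functions, take
$W=\T\setminus\bigcup E_j$ and $G=\exp(-\sum U_j)$.
\end{proof}

An \emph{$\eta$-chain} is a finite sequence in $\cS$ whose consecutive
members are at $d$-distance at most $\eta$. The next lemma is the heart
of the proof. We advance along a segment in small steps, and we carry
out each step one short arc at a time.

\begin{lemma}\label{le:chain}
Let $\varphi\in\cN$ and $\psi\in\cS$, with
$\abs{\varphi(0)},\abs{\psi(0)}\le\beta<1$. For every $\eta>0$ there is
an $\eta$-chain in $\cN$ from $\varphi$ to $\frac12(\varphi+\psi)$
whose members $\theta$ satisfy
$d(\varphi,\theta)\le2c_\beta\,d(\varphi,\psi)+\eta$.
\end{lemma}

\begin{proof}
Write $r=1-\abs\varphi$ on $\T$. For $0\le t\le\frac12$ put
$\varphi_t=\varphi+t(\psi-\varphi)$ and
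$\Phi_t=\varphi_t-\frac14\varphi$. Almost everywhere on $\T$,
\begin{equation}\label{eq:slack}
  1-\abs{\varphi_t}\ge\tfrac12r,\qquad
  \abs{\Phi_t}\le\tfrac34-\tfrac14r .
\end{equation}
The chain will lie in the set
\[
  \Lambda=\{\theta\in\cH^\infty:
  \norm{\theta-\tfrac14\varphi}_\infty\le\tfrac34\},
\]
which contains each $\varphi_t$. Members of $\Lambda$ satisfy
$1-\abs\theta\ge\frac14(1-\abs\varphi)$. Hence $\Lambda\subset\cN$ by
Lemma~\ref{le:small}, and $\norm{\tau_{\theta,\alpha}}\le B:=8/(1-\beta)$
for $\theta\in\Lambda$. Fix $0<\eps\le\frac18$. By the same lemma there
is $n\ge2$ with
\begin{equation}\label{eq:short}
  \tau_{\theta,\alpha}(I)\le\eps\qquad
  \text{for $\theta\in\Lambda$, $\alpha\in\T$ and arcs $I$ with
  $m(I)\le1/n$.}
\end{equation}

\emph{Step 1: auxiliary functions.} For $0\le j\le n$ let
$\Gamma_j=\{e^{2\pi is}:0\le s<j/n\}$. For $0<j<n$, let $K_j$ be the
union of the two closed arcs of measure $1/(4n)$ centred at the
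endpoints of $\Gamma_j$. Let $V_j$ be the union of the concentric open
arcs of measure $1/(2n)$. Lemma~\ref{le:G}, applied to $K_j$, $V_j$ and
$r$, provides $W_j$ and $G_j$.

The closure of $\T\setminus K_j$ consists of two disjoint closed arcs
$E_0\subset\T\setminus\Gamma_j$ and $E_1\subset\Gamma_j$. Let $O_i$ be
the outer function with modulus $r$ on $E_i$ and $1$ elsewhere. It has
no zeros, and $\abs{O_i(z)}\to1$ as $z$ tends to a point of
$\T\setminus E_i$. Thus $\inf_\D(\abs{O_0}+\abs{O_1})>0$. By Carleson's
corona theorem \cite[Ch.~VIII]{Ga}, $O_0f_0+O_1f_1=1$ for some
$f_0,f_1\in\cH^\infty$. The function $q_j=O_0f_0$ satisfies
\[
  \abs{q_j-\chi_{\Gamma_j}}\le Mr\qquad\text{a.e.\ on }\T\setminus K_j,
\]
where $M$ may be taken to be the same for all $0<j<n$.

Now choose $\delta=1/(2N)$, with $N$ an integer so large that
$2M\delta\le\eps$ and
\begin{equation}\label{eq:delta}
  \Bigl(1-\eps\min_{K_j}G_j\Bigr)
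  \bigl(\tfrac34+2\delta\norm{q_j}_\infty\bigr)\le\tfrac34,
  \qquad0<j<n .
\end{equation}

\emph{Step 2: the chain.} For $t=0,\delta,\dots,\frac12-\delta$ put
$\theta_{t,0}=\varphi_t$, $\theta_{t,n}=\varphi_{t+\delta}$, and, for
$0<j<n$,
\[
  \theta_{t,j}=\tfrac14\varphi+(1-\eps G_j)\Psi_{t,j},\qquad
  \Psi_{t,j}=\Phi_t+\delta q_j(\psi-\varphi).
\]
We check that $\theta_{t,j}\in\Lambda$. For $\zeta\in\T$ write
$t'=t+\delta\chi_{\Gamma_j}(\zeta)$. Off $K_j$ we have
$\abs{\Psi_{t,j}-\Phi_{t'}}\le\eps r$, and so
$\abs{\Psi_{t,j}}\le\frac34$ by \eqref{eq:slack}. On $W_j\setminus K_j$
this suffices, because $0<1-\eps G_j<1$ there. On $K_j$ the required
bound is \eqref{eq:delta}. Off $W_j$ we have $\abs{G_j}\le r$, whence
\begin{equation}\label{eq:close}
  \abs{\theta_{t,j}-\varphi_{t'}}\le2\eps r
  \le4\eps(1-\abs{\varphi_{t'}}).
\end{equation}
There \eqref{eq:slack} gives
$\abs{\theta_{t,j}-\frac14\varphi}\le\frac34-\frac14r+2\eps r\le\frac34$.

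\emph{Step 3: distances.} Consider the measures
\[
  \mu_{t,j,\alpha}=\chi_{\Gamma_j}\tau_{\varphi_{t+\delta},\alpha}
  +\chi_{\T\setminus\Gamma_j}\tau_{\varphi_t,\alpha}.
\]
On the two open arcs of $\T\setminus\overline{V_j}$ we apply
Lemma~\ref{le:local} and \eqref{eq:close}. On the two arcs of
$\overline{V_j}$ we apply \eqref{eq:short}. The result is
\[
  \norm{\tau_{\theta_{t,j},\alpha}-\mu_{t,j,\alpha}}\le(32B+6)\eps,
\]
which is trivially true for $j=0$ and $j=n$ as well. By
\eqref{eq:short} and Lemma~\ref{le:convex},
\[
  \norm{\mu_{t,j+1,\alpha}-\mu_{t,j,\alpha}}\le2\eps,\qquad
  \norm{\mu_{t,j,\alpha}-\tau_{\varphi,\alpha}}
  \le2c_\beta\,d(\varphi,\psi).
\]
So if $(64B+14)\eps\le\eta$, the symbols $\theta_{t,j}$ in
lexicographic order form the required chain.
\end{proof}

We pass from chains to paths by the usual refinement argument for
complete metric spaces.

\begin{proposition}\label{prop:path}
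For each $R>0$ there is a constant $C$ with the following property. Any
$\varphi,\psi\in\cN$ with $d(\varphi,0),d(\psi,0)\le R$ are joined by a
path in the closure of $\cN$ that stays within $C\,d(\varphi,\psi)$ of
$\varphi$.
\end{proposition}

\begin{proof}
Applying Lemma~\ref{le:chain} from both ends gives a constant $c(R)$
with the following property. If two members of $\cN$ lie within $R$ of
$0$ and within $h>0$ of each other, then for every $\eta>0$ they are
joined by an $\eta$-chain in $\cN$ that stays within $c(R)h$ of the
first.

Let $h=d(\varphi,\psi)>0$ and $R'=R+2Rc(R)+1$. Put
$\eta_k=2^{-k}\min\{1,h\}/c(R')$ for $k\ge1$. Start with an
$\eta_1$-chain from $\varphi$ to $\psi$ that stays within $c(R)h$ of
$\varphi$. Given the $k$th chain, insert between any two consecutive
members an $\eta_{k+1}$-chain that stays within $c(R')\eta_k$ of the
first of them. Since $\sum c(R')\eta_k=\min\{1,h\}$, all the chains
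remain within $R'$ of $0$, so the process can be continued. They also
remain within $(c(R)+1)h$ of $\varphi$.

Label the members of these chains by the points of successively refined
partitions of $[0,1]$, and let $\gamma_k$ be the corresponding
right-continuous step functions. Then
$\sup d(\gamma_k,\gamma_{k+1})\le c(R')\eta_k$, and the jumps of
$\gamma_k$ are at most $\eta_k$. Since $(\cS,d)$ is complete,
$\gamma_k$ converges uniformly, and the limit is a continuous path from
$\varphi$ to $\psi$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
(d)$\Rightarrow$(a). Let $\psi_0=0$, and let $\psi_n\in\cN$ tend to
$\varphi$. By Proposition~\ref{prop:path} we can join $\psi_n$ to
$\psi_{n+1}$ by paths whose diameters tend to zero. Traversing them in
turn gives a $d$-continuous path from $0$ to $\varphi$. Continuity on
$L^p$ and $\cH^p$ follows from \eqref{eq:interp}.

(a)$\Rightarrow$(b) is clear.

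(b)$\Rightarrow$(c). By \eqref{eq:interp}, $C_\varphi\in\Comp_K(\cH^2)$,
so (A) applies. Moreover, $\Comp_K(\cM)$ is connected and contains the
operators with constant symbols. Hence none of its points is isolated.

(c)$\Rightarrow$(d). Choose $\psi_n\ne\varphi$ with
$d(\varphi,\psi_n)\to0$, and let $\theta_n=\frac12(\varphi+\psi_n)$. By
Lemma~\ref{le:convex}, $d(\varphi,\theta_n)\to0$. We have
\[
  1-\abs{\theta_n}\ge\tfrac12(1-\abs\varphi),\qquad
  1-\abs{\theta_n}^2\ge\tfrac14\abs{\varphi-\psi_n}^2 .
\]
The first inequality shows that $\theta_n$ has no finite angular
derivative, and the second that it satisfies \eqref{eq:nonext}. Thus
$\theta_n\in\cN$.

This proves (2). In (1), necessity is (A). Conversely, every
$\varphi\in\cN$ satisfies (d) and hence (a).
\end{proof}

\section{Further remarks and open problems}\label{sec:Further}

At the end of \cite{GGNS} it is asked whether extremality can be
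relaxed in the isolated example $\varphi=\chi\circ\sigma$ given there.
In that example $\chi$ maps $\D$ conformally onto a Jordan domain that
touches $\T$ only at $\chi(1)=1$, and $\sigma$ is inner, with
$\sigma(0)=0$ and $\tau_{\sigma,1}$ free of atoms. Such a $\varphi$ has
no finite angular derivative. Since $\sigma$ preserves $m$, the symbol
$\varphi$ is non-extreme whenever $\chi$ is. So Main Theorem places
$C_\varphi$ in $\Comp_K(\cH^2)$ for every non-extreme $\chi$, and
extremality cannot be dispensed with.

Many extreme symbols also belong to the component, because
\eqref{eq:nonext} is needed only where the singular measures live. Let
$K_\varphi$ be the closed set of points of $\T$ having no neighbourhood
on which $\log(1-\abs\varphi)$ is integrable.

\begin{theorem}\label{thm:local}
If $\tau^s_{\varphi,\alpha}(K_\varphi)=0$ for all $\alpha\in\T$, then
$C_\varphi$ is not isolated in $\Comp(\cM)$. If in addition $\varphi$
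has no finite angular derivative, then {\rm(a)--(d)} of Main Theorem
hold, and in particular $C_\varphi\in\Comp_K(\cH^2)$.
\end{theorem}

\begin{proof}
We may assume $\varphi\not\equiv0$. Put $r=1-\abs\varphi$ and
$K_n=\{\zeta\in\T:\dist(\zeta,K_\varphi)\le1/n\}$, and let
$Y_n=K_n\cap\{r\ge1/n\}$. Consider
\begin{align*}
  f_n(\alpha)&=\tau_{\varphi,\alpha}(K_n)-\int_{Y_n}P(\varphi,\alpha)\,dm\\
  &=\tau^s_{\varphi,\alpha}(K_n)
    +\int_{K_n\cap\{r<1/n\}}P(\varphi,\alpha)\,dm .
\end{align*}
The first expression shows that $f_n$ is upper semicontinuous. The
second shows that $f_n$ decreases to $0$ pointwise. By Dini's theorem,
given $\eps>0$ we can fix $n$ with $f_n\le\eps$ on $\T$.

Apply Lemma~\ref{le:G} to $K_\varphi$ and an open neighbourhood of it
contained in $K_n$, and put $\psi=(1-\delta G)\varphi$ for small
$\delta>0$. Then $\abs\psi\le\abs\varphi$ on $W$, and
$\abs{\psi-\varphi}\le\delta r$ off $W$. Thus $\psi\in\cS$, and
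$\psi\ne\varphi$.

Now let $\delta\to0$. Uniformly in $\alpha$, we have
$\abs{\tau_{\varphi,\alpha}-\tau_{\psi,\alpha}}(\T\setminus K_n)\to0$ by
Lemma~\ref{le:local}, and
$\norm{\tau_{\psi,\alpha}}\to\norm{\tau_{\varphi,\alpha}}$. Also
$P(\psi,\alpha)\to P(\varphi,\alpha)$ uniformly on $Y_n\times\T$, so
\[
  (\tau_{\varphi,\alpha}-\tau_{\psi,\alpha})^+(K_n)
  \le f_n(\alpha)+\int_{Y_n}\abs{P(\varphi,\alpha)-P(\psi,\alpha)}\,dm
  \le\eps+o(1).
\]
By \eqref{eq:pos}, $d(\varphi,\psi)\le2\eps+o(1)$.
\end{proof}

The theorem applies to every compact composition operator. It also
shows that the converse of (A) holds whenever $K_\varphi$ is countable.
For symbols with a single regular point of contact, our conditions give
a complete answer.

\begin{corollary}\label{cor:contact}
Let $\kappa\colon(0,2]\to(0,\infty)$ be increasing. Suppose that
$1-\abs\varphi\asymp\kappa(\abs{1-\varphi})$ a.e.\ on $\T$ and that
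$C_\varphi$ is not compact. Then $C_\varphi\in\Comp_K(\cH^2)$ if and
only if $\varphi$ has no finite angular derivative and
$\int_0^1\log\kappa(h)\,dh>-\infty$. If the integral diverges, then
$C_\varphi$ is isolated.
\end{corollary}

\begin{proof}
The boundary values of $\varphi$ stay away from every
$\alpha\in\T\setminus\{1\}$, so $\tau^s_{\varphi,1}\ne0$. The Cauchy
transform of $\tau_{\varphi,1}$ is $1/(1-\varphi)$ plus a constant. By
the theorem of Hru\v s\v c\"ev and Vinogradov \cite[Ch.~7]{CMR}, the
Cauchy transform $f$ of a measure $\mu$ satisfies
$\pi t\,m\{\abs f>t\}\to\norm{\mu^s}$ as $t\to\infty$. Hence
$m\{\abs{1-\varphi}\le h\}\asymp h$ for small $h$. If the integral
converges, this gives \eqref{eq:nonext}, and Main Theorem applies. If
it diverges, apply Corollary~\ref{cor:isol} with
$\min\{C\kappa(h),h\}$ in place of $\kappa(h)$.
\end{proof}

In general the two necessary conditions (A) and \eqref{eq:nec} are not
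sufficient. The reason is that a perturbation has to point into the
disc wherever $\abs\varphi$ is very close to $1$. This constraint
spreads its smallness over the circle more efficiently than
subharmonicity alone does.

\begin{example}\label{ex}
There is a symbol $\varphi$ that has no finite angular derivative and
satisfies \eqref{eq:nec}, but for which $C_\varphi$ is isolated in
$\Comp(\cH^2)$.
\end{example}

\begin{proof}
All implied constants below are absolute. For $x\in\T$ write
$[s,t]_x=\{xe^{iy}:s\le y\le t\}$. Let $L_n=16^n$ and $N_n=32^n$.

\emph{Step 1: construction.} We choose inductively a set
$X_n=\{x_{n,1},\dots,x_{n,N_n}\}\subset\T$ and then a number
$\rho_n>0$. The set $X_1$ is arbitrary. The number $\rho_n$ is taken
small enough, in terms of the earlier choices, for the requirements
below. Put
\[
  \rho_{n,k}=2^{-k}\rho_n,\quad b_n=\frac{\rho_{n,N_n}}{10L_n},\quad
  h_n=N_nb_n,\quad w_n=\frac{2^{-n}}{h_n},\quad\gamma_n=e^{-w_n}.
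\]
We require $N_n\rho_n\le2^{-n}$, $\gamma_n\le h_n$, and
$\rho_n\le b_{n-1}/1000$ for $n\ge2$. To obtain $X_{n+1}$, replace each
point of $X_n$ by $32$ distinct points within $b_n/200$ of it. The
uniform probability measures on $X_n$ converge weak* to a continuous
singular measure $\lambda$.

With $x=x_{n,k}$ and $\rho=\rho_{n,k}$, define the arcs
\begin{align*}
  A_{n,k}&=[\rho/L_n,\rho]_x, & A'_{n,k}&=[\rho/(2L_n),2\rho]_x,\\
  B_{n,k}&=[b_n,2b_n]_x, & B'_{n,k}&=[b_n/2,3b_n]_x .
\end{align*}
The primed arcs are pairwise disjoint if the $\rho_n$ are small. The
support of $\lambda$ and all arcs of generations later than $n$ lie
within $b_n/100$ of $X_n$. Let $u=1$ off the primed arcs, let
$u=\gamma_n$ on $A_{n,k}\cup B_{n,k}$, and interpolate linearly on the
remaining subarcs. Define
\[
  H(z)=\int_\T\frac{\zeta+z}{\zeta-z}\,d(\lambda+u\,m)(\zeta),\qquad
  \varphi=\frac{2H-1}{2H+1}.
\]
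Then $\tau_{\varphi,1}=2(\lambda+u\,m)$,
$1-\varphi=2/(2H+1)$, and $1-\abs\varphi^2=2\abs{1-\varphi}^2\R H$.

Let $x\in X_n$, and let $z\in\overline\D$ satisfy
$b_n/3\le\abs{z-x}\le\rho_n$. The part of $\lambda$ within $b_n/100$ of
$x$ has mass $1/N_n$. Its contribution to $H(z)$ differs from
$(x+z)/(N_n(x-z))$ by at most $1/(16N_n\abs{x-z})$. All other
contributions are bounded in terms of $n$ and $X_n$ alone:
\begin{itemize}
\item the rest of $\lambda$ is at a distance controlled by the
separation of $X_n$;
\item the restriction of $u-1$ to a primed arc of generation $j\le n$
is a trapezoid, whose Herglotz integral is $O(\log L_j)$;
\item the later generations contribute $O(N_n)$ altogether.
\end{itemize}
So for small $\rho_n$ and such $z$ we have $\abs{H(z)}\ge2$ and
\begin{equation}\label{eq:size}
  \abs{1-\varphi(z)}\asymp N_n\abs{x-z},\qquad
  1-\abs{\varphi(z)}\asymp N_n\abs{x-z}\ \text{ if }z/x\in(0,1).
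\end{equation}
In particular,
\begin{equation}\label{eq:deep}
  1-\abs\varphi^2\le\gamma_n\qquad\text{on }A_{n,k}\cup B_{n,k}.
\end{equation}
Off the primed arcs $\R H=1$ a.e. Thus the outer function $H$ satisfies
$\abs H\ge1$, and so $\abs\varphi\ge\frac13$ in $\D$. The boundary
values of $\varphi$ accumulate on $\T$ only at $1$, and
$\tau_{\varphi,1}$ has no atoms. Therefore $\varphi$ has no finite
angular derivative.

\emph{Step 2: condition \eqref{eq:nec} holds.} Put
$F_{n,k}(a)=\int_{A'_{n,k}}\abs{k_a(\varphi)}^2\,dm$ and
$F_n=\sum_kF_{n,k}$, and write $F_\varphi=F_0+\sum_{n\ge1}F_n$. We have
$\sum_k\int_{B'_{n,k}}\log(1/u)\,dm\lesssim w_nh_n=2^{-n}$, and
$\log\abs{1-\varphi}\in L^1$. So \eqref{eq:log} shows that
$F_0\in L^1(\nu)$.

For $n\ge1$, $\abs\varphi$ is bounded away from $1$ on the arcs
$A'_{n,k}$, so $F_n(a)\to0$ as $\abs a\to1$. We claim that
$F_n\lesssim L_n/N_n=2^{-n}$. Granting this, $\sum_{n\ge1}F_n(a)\to0$
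as $\abs a\to1$, and \eqref{eq:nec} follows.

For $w\in\D$ we have
$\abs{k_a(w)}^2\le\int_\T P(w,\alpha)P(a,\alpha)\,dm(\alpha)$. Hence
$F_{n,k}\le\sup_\alpha\tau_{\varphi,\alpha}(A'_{n,k})$. Applying
\eqref{eq:arc} to the arc $[-2\rho_{n,k},2\rho_{n,k}]_{x_{n,k}}$ and
using \eqref{eq:size}, we obtain $F_{n,k}\lesssim1/N_n$. Next put
$s_k=N_n\rho_{n,k}$. Then $m(A'_{n,k})\lesssim s_k/N_n$, and
$s_k/L_n\lesssim\abs{1-\varphi}\lesssim s_k$ on $A'_{n,k}$. For a large
absolute constant $C$ this gives
\[
  F_{n,k}(a)\lesssim
  \begin{cases}
    s_k/(N_n\abs{1-a}) & \text{if }\abs{1-a}\ge Cs_k,\\
    L_n^2\abs{1-a}/(N_ns_k) & \text{if }\abs{1-a}\le s_k/(CL_n).
  \end{cases}
\]
These bounds form geometric series in $k$ with total $O(L_n/N_n)$, and
only $O(\log L_n)$ values of $k$ fall under neither case. This proves
the claim.

\emph{Step 3: $C_\varphi$ is isolated.} Suppose that $\psi\ne\varphi$
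and $\norm{C_\varphi-C_\psi}\le\eps$ on $\cH^2$. Let
\[
  S_{n,k}=\{\zeta\in B_{n,k}:\abs{\varphi-\psi}\le20\gamma_n\},
\]
and put $a=(1-\gamma_n)e^{is}$. If $\zeta\in B_{n,k}\setminus S_{n,k}$
and $\abs{s-\arg\varphi(\zeta)}\le\gamma_n$, then \eqref{eq:deep} gives
$\abs{1-\bar a\varphi(\zeta)}\le3\gamma_n$ and
$\abs{1-\bar a\psi(\zeta)}\ge7\gamma_n$. Hence
$\abs{k_a(\varphi(\zeta))-k_a(\psi(\zeta))}^2\gtrsim1/\gamma_n$. All
these $s$ satisfy $\abs s\lesssim h_n$, by \eqref{eq:size}. Integrating
$\norm{(C_\varphi-C_\psi)k_a}_2^2\le\eps^2$ over that range gives
$\sum_km(B_{n,k}\setminus S_{n,k})\lesssim\eps^2h_n$. Since
$\sum_km(B_{n,k})=h_n/(2\pi)$, for $\eps$ below an absolute constant we
get
\begin{equation}\label{eq:S}
  \sum_km(S_{n,k})\gtrsim h_n\qquad\text{for all }n.
\end{equation}

Let $g=1-\psi/\varphi$, so that $g\not\equiv0$ and $\abs g\le4$. Fix
$A=A_{n,k}$ and $S=S_{n,k}$. Let $U$ be given by Lemma~\ref{le:mixed}
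for the arc $\overline{\T\setminus A}$ and the function $w=w_n\chi_S$.
Then $\abs{e^U}\le1/\gamma_n$ everywhere, $\abs{ge^U}\le60$ off $A$, and
$U$ is real on $A$. On $A$ we have
$\abs{1-g}^2\le\abs\varphi^{-2}\le1+9\gamma_n$, that is,
$\abs g^2\le2\R g+9\gamma_n$. The mean value property of $ge^U$ now
yields
\[
  \int_A\abs g^2e^U\,dm\le2\R\int_Age^U\,dm+9\le137\,e^{\R U(0)}.
\]
Here $\R U(0)=w_nm(S)+\int_AU\,dm\le1+\int_AU\,dm$. By Jensen's
inequality on $A$, and since $m(A)\le\frac12$,
\begin{equation}\label{eq:Jensen}
  2\int_A\log\abs g\,dm\le m(A)\log\frac{400}{m(A)}-\frac12\int_AU\,dm .
\end{equation}

It remains to bound $U$ from below. Let $p$ be the endpoint of $A$
nearer to $S$, and $q$ the other one. In \eqref{eq:U} use the M\"obius
map with modulus $\abs{\zeta-p}/\abs{\zeta-q}$ that sends $A$ to the
negative axis. It takes the middle third of $A$ to points $z$ with
$-z\asymp1$. It takes $S$ to a set of length $\asymp m(S)/\rho_{n,k}$
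on which $x\asymp1/L_n$. Thus $U\gtrsim L_n^{1/2}w_nm(S)/\rho_{n,k}$ on
the middle third of $A$, and
\[
  \int_AU\,dm\gtrsim L_n^{1/2}w_n\,m(S).
\]
Sum \eqref{eq:Jensen} over $k$, using \eqref{eq:S},
$m(A_{n,k})\le2^{-k}$ and $L_n^{1/2}w_nh_n=2^n$. We obtain
\[
  \int_{\bigcup_kA_{n,k}}\log\abs g\,dm\le C-c\,2^n
\]
for all $n$, with $c>0$. This contradicts $\log\abs g\in L^1$.
\end{proof}

By \eqref{eq:interp}, $C_\varphi\in\Comp_K(\cM)$ implies
$C_\varphi\in\Comp_K(\cH^2)$, and by Main Theorem the converse holds for
non-extreme symbols. We do not know whether it holds in general, nor
whether the dichotomy of Main Theorem is true in $\cH^2$.

\begin{problem}
Let $\varphi$ be an extreme symbol with no finite angular derivative,
and suppose that $C_\varphi$ is not isolated in $\Comp(\cH^2)$. Must
$C_\varphi$ belong to $\Comp_K(\cH^2)$?
\end{problem}

The only ingredient of the proof of (c)$\Rightarrow$(d) that we lack
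for the $\cH^2$ norm is Lemma~\ref{le:convex}. It would be enough to
approximate such an operator, in that norm, by operators with symbols
in $\cN$.

\begin{thebibliography}{99}

\bibitem{Be} E. Berkson, \emph{Composition operators isolated in the
uniform operator topology}, Proc. Amer. Math. Soc. \textbf{81} (1981),
230--232.

\bibitem{Bo} P. S. Bourdon, \emph{Components of linear-fractional
composition operators}, J. Math. Anal. Appl. \textbf{279} (2003),
228--245.

\bibitem{CCKP} B. R. Choe, K. Choi, H. Koo and I. Park, \emph{Compact
differences of composition operators on the Hardy spaces}, Trans. Amer.
Math. Soc. Ser. B \textbf{9} (2022).

\bibitem{CMR} J. A. Cima, A. L. Matheson and W. T. Ross, \emph{The
Cauchy Transform}, Amer. Math. Soc., Providence, 2006.

\bibitem{GGNS} E. A. Gallardo-Guti\'errez, M. J. Gonz\'alez, P. J.
Nieminen and E. Saksman, \emph{On the connected component of compact
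composition operators on the Hardy space}, Adv. Math. \textbf{219}
(2008), 986--1001. Statement numbers refer to arXiv:0706.2664.

\bibitem{Ga} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic
Press, New York, 1981.

\bibitem{LiShi} S. Li and Y. Shi, \emph{Joint Nevanlinna counting and
essential norms for differences of composition operators on Hardy
spaces}, arXiv:2612.11513.

\bibitem{Mc} B. D. MacCluer, \emph{Components in the space of
composition operators}, Integral Equations Operator Theory \textbf{12}
(1989), 725--738.

\bibitem{MoTo} J. Moorhouse and C. Toews, \emph{Differences of
composition operators}, Contemp. Math. \textbf{321} (2003), 207--213.

\bibitem{Sar} D. Sarason, \emph{Composition operators as integral
operators}, in: Analysis and Partial Differential Equations, Marcel
Dekker, New York, 1990, 545--565.

\bibitem{ShSuL1} J. H. Shapiro and C. Sundberg, \emph{Compact
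composition operators on $L^1$}, Proc. Amer. Math. Soc. \textbf{108}
(1990), 443--449.

\bibitem{ShSu} J. H. Shapiro and C. Sundberg, \emph{Isolation amongst
the composition operators}, Pacific J. Math. \textbf{145} (1990),
117--152.

\end{thebibliography}

\end{document}
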